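\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hyp_thm}{Hyperbolic Theorem (\ref{hyperbolic_theorem})}
\newtheorem*{sym_thm}{Symmetry Theorem (\ref{symmetry_theorem})}
\newtheorem*{axis_thm}{Axis Theorem (\ref{axis_theorem})}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\inte{\textnormal{int}\,}
\def\Kb{\overline{K}}

\begin{document}

\title{Knots with many symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

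\begin{abstract}
We prove that the complement of a hyperbolic knot of genus $g$ in $S^3$ has at most $8g+8$
isometries, and that this bound is attained in every genus $g\ne 1,2,4$. More generally, a
nontrivial knot of genus $g$ which is preserved by a finite group of order greater than $8g+8$
is a torus knot or a cable of a $(2,h)$-torus knot. The quotient of a very symmetric knot
bounds a surface which wraps around it many times and has little topology. We identify such
quotients using graphs of intersection, the behavior of the Thurston norm under Dehn filling,
and the arithmetic of Alexander polynomials in lens spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a nontrivial knot in $S^3$, of Seifert genus $g$. A {\em group of symmetries} of $K$
is a finite group of diffeomorphisms of $S^3$ taking $K$ to itself. If $K$ is hyperbolic, the
largest such group is the isometry group of $S^3-K$. A closed hyperbolic surface of genus $g$ has at most
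$84(g-1)$ orientation-preserving isometries, by Hurwitz's theorem, and one can ask for the corresponding
statement for knots: how many symmetries can a knot of genus $g$ have?

The answer is known for a group generated by one rotation. Fox \cite{Fox} conjectured that a
nontrivial knot has only finitely many periods. Flapan \cite{Flapan} proved this, and Edmonds
\cite{Edmonds} obtained the sharp bound $2g+1$ by finding an invariant Seifert surface of
minimal genus. A general symmetry, however, is a screw motion, and need not preserve any Seifert
surface, so that the Riemann--Hurwitz formula does not control its order. Torus knots have
symmetries of arbitrarily large order; see Hartley \cite{Hartley}. For other knots, some
bounds with large constants can be extracted from the literature. For instance, the lower bound
of Calegari--Gordon \cite{CG} for rational genus in lens spaces implies that a cyclic group acting
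freely has order at most $12(2g-1)$, and Baker \cite{Baker} constrains the quotient knot as soon
as this order is at least $4g-1$. We know of no earlier sharp bound for the whole symmetry group.

\smallskip

In this paper we show that the sharp bound for hyperbolic knots is $8g+8$. Our extremal examples come
from screw motions which are neither rotations nor free, so that they are not covered by any of the
results above. Such a motion has a power which is a rotation, and the main task is to control the
position of $K$ relative to the axis of this rotation.

To do so we remove the axes and pass to the quotient. This gives a knot $\Kb$ in $T^2\times I$,
in a solid torus, or in a lens space, according to whether there are two axes, one, or none. If the symmetry
has order $n$, a Seifert surface for $K$ projects to a surface which wraps $n$ times around $\Kb$.
When $n$ is large, the resulting cohomology class takes the value $1$ on a meridian of $\Kb$ and has
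Thurston norm less than $1$. In $T^2\times I$ this forces $\Kb$ into a level torus. In a solid
torus, the Alexander polynomial either bounds $n$, or allows us to move the class through a
family of lens space fillings until its norm vanishes. In a lens space we combine the Alexander
polynomial with Baker's theorem.

\smallskip

In \S~\ref{symmetric_section} we describe the quotients and construct the extremal examples.
Knots in $T^2\times I$ are treated in \S~\ref{graph_section}, and knots in solid tori and lens spaces
in \S~\ref{primitive_section}. The main theorems are proved in \S~\ref{general_section}.

\subsection{Statement of results}

Symmetries and isometries are allowed to reverse orientation.

\begin{hyp_thm}
The complement of a hyperbolic knot of genus $g$ in $S^3$ has at most $8g+8$ isometries. For every
positive $g\ne 1,2,4$ there is a fibered hyperbolic knot of genus $g$ for which equality holds.
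\end{hyp_thm}

We do not determine the exact maximum for $g=1,2,4$. The upper bound is a special case of a
statement about all knots.

\begin{sym_thm}
Let $G$ be a group of symmetries of a nontrivial knot $K$ of genus $g$. Then either
\begin{enumerate}
\item $|G|\le 8g+8$; or
\item $K$ is a torus knot; or
\item $K$ is a cable of a $(2,h)$-torus knot.
\end{enumerate}
\end{sym_thm}

The central case is the following extension of Edmonds' bound from rotations to their roots.
It too is sharp for all $g\ne 1,2,4$.

\begin{axis_thm}
Let $f$ be a diffeomorphism of $S^3$ of order $n$ which preserves a nontrivial knot $K$ of genus
$g$, together with the orientations of $S^3$ and $K$. Suppose some nontrivial power of $f$ has a
fixed point. Then either
\begin{enumerate}
\item $n\le 4g+4$; or
\item $K$ is a torus knot.
\end{enumerate}
\end{axis_thm}

\section{Symmetric knots}\label{symmetric_section}

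This section fixes notation and gives the examples. For more on quotients of symmetric knots,
see Boileau--Boyer--Cebanu--Walsh \cite{BBCW}.

\subsection{Definitions}

We write $N(J)$ for a regular neighborhood of a knot $J$, and $\mu$ for its meridian. The Thurston
norm of a class $\phi\in H^1(Y;\R)$ is denoted $x(\phi)$. By Gabai \cite[Cor.~6.13]{Gabai1}, pulling a class
back to a cover of degree $d$ multiplies its norm by $d$.

Let $G$ be a group of symmetries of a nontrivial knot $K$. By geometrization we may assume that
$G\subset O(4)$; see \cite{DL}. Let $C$ be the normal subgroup which preserves the orientations of both
$S^3$ and $K$. It has index at most $4$, and at most $2$ if $G\subset SO(4)$. An element of $C$
which fixes a point of $K$ fixes all of $K$, and is the identity because $K$ is knotted. So $C$
acts freely on $K$, and is cyclic.

\begin{notation}\label{main_notation}
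Let $n=|C|$. Choose complex coordinates in which $C$ is diagonal, and let $A_1,A_2$ be the two
coordinate circles. Let $C_i\subset C$ be the subgroup fixing $A_i$ pointwise, and put $r_i=|C_i|$.
We call $A_i$ an {\em axis} if $r_i>1$. Put
$$L=S^3/C,\qquad \Kb=K/C,\qquad p=n/r_1r_2.$$
\end{notation}

The orders $r_1,r_2$ are coprime, $C$ acts freely off the axes, and $K$ is disjoint from the axes.
The quotient $S^3/C_1C_2$ is a $3$-sphere on which $C/C_1C_2$ acts freely, so $L$ is a lens space of
order $p$ (or $S^3$, if $p=1$). Since $K$ is connected, $\Kb$ generates $H_1(L)$, and the linking
number of $K$ with an axis $A_i$ is prime to $r_i$. In particular it is not zero.

If $A_1$ is the only axis, the exterior of $A_1$ is an $n$-fold cyclic cover of a solid torus
$V\subset L$. The winding number of $\Kb$ in $V$ is $w=|\textnormal{lk}(K,A_1)|$, and $w$ is prime to $n$.

\subsection{Invariant Seifert surfaces}

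\begin{theorem}[Edmonds \cite{Edmonds}]\label{edmonds_theorem}
The knot $K$ has a Seifert surface $F$ of genus $g$ which is invariant under $C_1C_2$.
\end{theorem}

\begin{remark}
This is usually stated for a single rotation, but Edmonds' proof needs only a finite
orientation-preserving group with an invariant oriented longitude. For a suitable invariant metric on the
exterior, the genus $g$ surfaces of least area spanning that longitude are equal or have
disjoint interiors. They are therefore linearly ordered by their position along the longitude, and a finite
group preserving this order fixes each of them. In our case, the longitude of the knot $K/C_1C_2$
in the $3$-sphere $S^3/C_1C_2$ lifts to an invariant longitude of $K$.
\end{remark}

The surface $F$ is transverse to the axes. Suppose $A_1$ is the only axis. Write $r=r_1$, let
$\lambda=|F\cap A_1|$, and let $g_1$ be the genus of $F/C_1$. Then $\lambda\ge w$ and
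$\lambda\equiv w \pmod 2$, and the Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
2g-1=r(2g_1-1)+(r-1)\lambda .
\end{equation}

This is already enough to deal with amphichiral actions.

\begin{lemma}\label{amphichiral_lemma}
If some element of $G$ reverses the orientation of $S^3$, then $n\le 2g+2$, and so $|G|\le 8g+8$.
\end{lemma}
\begin{proof}
Such an element descends to $(L,\Kb)$, and acts on $H_1(\partial N(\Kb))$ with determinant $-1$. It
preserves up to sign the meridian and the homological longitude, so it fixes one and negates the other.
Primitive eigenvectors of an integral reflection span a sublattice of index at most $2$. These two
curves have intersection number $p$, so $p\le 2$. This proves the lemma if there is no axis.

Suppose there are two axes. Each is preserved by $G$, since $r_1\ne r_2$. The product
$\textnormal{lk}(K,A_1)\,\textnormal{lk}(K,A_2)\,\textnormal{lk}(A_1,A_2)$ is nonzero, does not
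depend on how the three curves are oriented, and changes sign with the orientation of $S^3$. This is a
contradiction.

Suppose there is one axis, so that $n=rp$. If $g_1\ge 1$, then \eqref{RH} gives $r\le g$. If $g_1=0$, it gives
$2g=(r-1)(\lambda-1)$. When $p=1$ we get $n\le 2g+1$. When $p=2$, the numbers $w$ and $\lambda$ are odd, so
$\lambda\ge 3$ and $r\le g+1$.
\end{proof}

\subsection{Simple knots}\label{simple_subsection}

Let $V=\R/\Z\times D^2$, and identify $\partial V$ with $\R^2/\Z^2$, with longitude $\ell=(1,0)$ and meridian
$m=(0,1)$. Let $L(p,q)$ be the Dehn filling of $V$ along $p\ell+qm$. Let $B$ be the core of $V$, and
$B'$ the core of the filling torus. Then $[B]=\pm q[B']$ in $H_1(L(p,q))$.

\begin{definition}
Let $w\ge 1$, and let $\theta\in\R$ not be a fraction with denominator at most $w$. The knot
$J(w,\theta)\subset V$ is the union of the segment $\{(s,s\theta):0\le s\le w\}\subset\partial V$ with
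the chord of the disk $0\times D^2$ joining its endpoints.
\end{definition}

After a small isotopy this is a closed braid on $w$ strands in the interior of $V$. If $0<w<p$, then
$J(w,q/p)$ is the {\em simple knot} of $L(p,q)$ in the class $w[B]$; that is, it is a union of two
arcs, one in each meridian disk of the standard Heegaard diagram. This description is symmetric in the two
solid tori, and there is one simple knot in each homology class \cite{Hedden, Rasmussen}.

\begin{lemma}\label{shape_lemma}
Let $J=J(w,\theta)$.
\begin{enumerate}
\item If $a$ is prime to $w$ and $w(w-1)|\theta-a/w|<1$, then $J$ is isotopic into $\partial V$.
\item If $w$ is even, $a$ is odd and $2(w-1)|\theta-a/2|<1$, then $J$ is a cable of the curve $2\ell+am$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w=1$ then $J$ is a core, so assume $w\ge 2$. The isotopy class of $J$ does not change as $\theta$
varies, provided $\theta$ avoids the fractions with denominator at most $w$. The inequalities say that we can
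move $\theta$ arbitrarily close to $a/w$ or $a/2$ respectively. In the first case the ends of the segment
become adjacent on $0\times\partial D^2$, and the chord can be pushed into $\partial V$. In the second, the
segment spirals from one side to the other of a thin annulus $R\subset\partial V$ with core $2\ell+am$,
and the chord returns underneath $R$. So $J$ lies on the boundary of a solid torus $R\times[0,\epsilon]$.
\end{proof}

\subsection{Examples}

\begin{proposition}\label{example_proposition}
For every positive $g\ne 1,2,4$ there is a fibered hyperbolic knot of genus $g$ with a group of symmetries of
order $8g+8$. For this group $n=4g+4$, and there is an axis.
\end{proposition}
\begin{proof}
Put $p=2g+2$ and $w=2g+1$. Let $u=g$ if $g$ is odd, and $u=g-1$ if $g$ is even. Then $u$ is prime to
$p$ and $1<u<p/2$. Since $g\ne 1,2,4$, the number $u$ does not divide $w$. Choose $q$ with $uq\equiv 1\pmod p$,
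and let $Z=J(w,q/p)\subset V\subset L(p,q)$. This is the simple knot in the class $-[B]$, so it is isotopic
to $B$ in $L(p,q)$, and its exterior in $L(p,q)$ is a solid torus.

We claim that the braid $Z\subset V$ is pseudo-Anosov. If it were periodic, $Z$ would be a curve $w\ell+am$.
Since its exterior in $L(p,q)$ is a solid torus, we would have $|wq-ap|=1$. Then $q\equiv\pm 1$, which is false.

If it were reducible, $Z$ would lie with nonzero winding number in a solid torus $W\subset V$ whose
winding number $k$ divides $w$, with $1<k<w$. The torus $\partial W$ compresses in the exterior of $Z$, but not
in $W-Z$. As $Z$ does not lie in a ball, $\partial W$ is a Heegaard torus of $L(p,q)$. Heegaard
tori are unique up to isotopy \cite{BO}, so $k[B]$ is $\pm[B]$ or $\pm[B']=\pm u[B]$. Since $1<k<p/2$ we get
$k=u$. But $u$ does not divide $w$. This proves the claim.

In the universal cover of $L(p,q)$, the preimage of $Z$ is an unknot. The double cover branched along this
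unknot is again $S^3$. Let $K\subset S^3$ be the preimage of $B'$; it is connected because $w$ is odd. The
exterior of $K$ fibers over the circle. The fiber is the double cover of a disk branched at $2g+1$ points, and
has genus $g$. The monodromy lifts the $p$th power of the braid. It is pseudo-Anosov, since the lifted
foliations have at least two prongs at each branch point. Hence $K$ has genus $g$, and is hyperbolic by
Thurston's theorem.

The map $S^3\to L(p,q)$ is the universal cover of the orbifold with cone angle $\pi$ along $Z$. Its deck group has
order $2p$, contains a rotation, and preserves $K$ with its orientation. The involution
$(s,z)\mapsto(-s,e^{2\pi iwq/p}\,\overline z)$ of $V$ preserves $Z$, and extends to an involution of $L(p,q)$
reversing $B'$. Its lifts, together with the deck group, form a group of symmetries of $K$ of order $4p=8g+8$.
\end{proof}

\begin{example}
Cables must be allowed in the Symmetry Theorem. A regular orbit of the circle action on $S^3$ with weights
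$(2,3)$ is a trefoil. It has a neighborhood $\R/\Z\times D^2$ on which the circle acts by translation. The curves
$\{(2s,\pm 13s)\}$ on the boundary of this neighborhood are invariant under the subgroup of order $13$, and under complex
conjugation. Since the orbits have framing $6$, one of these curves is a $(2,\pm1)$-cable of the trefoil.
It has genus $2$, and a group of symmetries of order $26$.
\end{example}

\section{Graphs}\label{graph_section}

The result of this section will be applied to actions with two axes. With $1/3$ in place of $1$, it is due to
Calegari--Gordon \cite[\S~3]{CG}. We use their graphs of intersection, but find a Scharlemann cycle by an
argument of Hayashi--Motegi \cite{HM} instead of by counting parallel edges.

\begin{proposition}\label{product_proposition}
Let $J$ be a homologically nontrivial knot in $T^2\times I$, with exterior $Y$. Let $\phi\in H^1(Y;\Q)$
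satisfy $\phi(\mu)=1$. Then either
\begin{enumerate}
\item $x(\phi)\ge 1$; or
\item $J$ is isotopic into a level torus.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose both conclusions fail. The manifold $Y$ is irreducible with incompressible boundary. Take an
incompressible norm-minimizing surface dual to a multiple of $\phi$, with coherently oriented boundary on
$\partial N(J)$. Some component $S$ meets $\mu$ in $P>0$ points and satisfies $0\le-\chi(S)<P$.

Put $J$ in thin position with respect to the level tori. By Gabai's argument (\cite[\S~4]{Gabai3}; see
\cite[\S~3]{CG} for this setting) there is a level torus $T$, meeting $J$ in $t\ge 2$ points and transverse
to $S$, such that no arc of $S\cap T$ is boundary parallel in $S$. Number the points of $J\cap T$ by $\Z/t\Z$ in
order along $J$, and label the endpoints of the arcs accordingly. Every label occurs $P$ times, and the labels
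increase cyclically along $\partial S$. Since $\partial S$ is coherently oriented, an arc joins points at
which $J$ crosses $T$ in opposite directions. So its two labels are different, and exactly $P$ arcs carry the
label $0$.

Cut $S$ along these $P$ arcs. The result has Euler characteristic $\chi(S)+P>0$, so some component $D$ is a
disk. Its boundary consists alternately of cut arcs and intervals of $\partial S$. The label $0$ occurs only
at the ends of these intervals. Regard the labels on $\partial D$ as integers in $[0,t]$, reading the label $0$
as $0$ at the start of an interval and as $t$ at the end.

The remaining arcs divide $D$ into faces. As we go around a face, the label rises by $1$ along each corner, and
either rises or falls along each arc. It falls along every cut arc, since such an arc begins at $t$ or ends
at $0$. Along an arc in the interior of $D$, it rises for exactly one of the two adjacent faces. There is one
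more face than there are interior arcs, so for some face the label falls along every arc. Each fall must then
be $1$, and all corners of this face run from $i$ to $i+1$ for a single $i$. If there are $k$ corners then
$k\ge 2$, because no arc is boundary parallel.

Let $f$ be what remains of this face after removing the disks bounded by any circles of $S\cap T$ in it. Let
$H$ be the $1$-handle of $N(J)$ between the points $i$ and $i+1$, and let $\Sigma=T\cup H\cup f$. The boundary of
$f$ runs $k$ times over $H$ in the same direction, so $H_1(\Sigma,T)$ has a summand $\Z/k\Z$. Since $\Sigma$ retracts to
$T$, the group $H_1(\Sigma)$ has torsion. But $\Sigma$ embeds in $S^3$, so this contradicts Alexander duality.
\end{proof}

\section{Primitive knots}\label{primitive_section}

A knot $J$ in $L(p,q)$ is {\em primitive} if it generates the first homology. Its exterior then has first homology
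$\Z$, in which $\mu$ is $p$ times a generator. The dual class is represented by a connected surface with one boundary
component, and we write $g(J)$ for the least genus of such a surface. The norm of this class is
$\max(0,2g(J)-1)$.

\subsection{Floer homology}

A knot in $L(p,q)$ is {\em Floer simple} if its knot Floer homology has rank $p$. Ni--Wu \cite{NW} proved that
such a knot minimizes rational genus in its homology class. The next lemma is close to arguments of
Hedden \cite{Hedden} and Rasmussen \cite{Rasmussen}. We give the proof, since we make no assumption about surgeries.

\begin{lemma}\label{floer_lemma}
Let $J$ be a primitive knot in $L(p,q)$ with $2g(J)-1<p$. Then $J$ is Floer simple, and so has the least genus in
its homology class.
\end{lemma}
\begin{proof}
By Ni \cite{Ni}, the extreme Alexander gradings of $\widehat{HFK}(J)$ differ by $1+(2g(J)-1)/p<2$. In a fixed
$\textnormal{Spin}^c$ structure the gradings differ by integers. So the corresponding summand is $W_0\oplus W_1$,
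supported in two consecutive gradings.

The reduced knot Floer complex over $\F_2[U,V]$ has differential $U\alpha+V\beta$ modulo $UV$, where
$\alpha:W_0\to W_1$ and $\beta:W_1\to W_0$. The coefficient of $UV$ in its square shows that $\alpha\beta=0$ and
$\beta\alpha=0$. The homology of each of $\alpha$ and $\beta$ is $\widehat{HF}$ of the lens space in one
$\textnormal{Spin}^c$ structure, and so has rank $1$. Hence $\alpha$ and $\beta$ have a common rank $k$, and
$W_0,W_1$ have dimensions $k,k+1$ in some order. The map out of the smaller space is injective and the map into it
is surjective, so one of the two compositions has rank $k$. Thus $k=0$.
\end{proof}

\subsection{Knots in solid tori}

We use the following theorem on Dehn filling.

\begin{theorem}[Baker--Taylor \cite{BT}]\label{BT_theorem}
Let $Y$ be a compact, connected, orientable, irreducible $3$-manifold bounded by tori, other than $T^2\times I$ or
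a cable space. Fix a boundary torus. For all but finitely many Dehn fillings $\widehat Y$ of this torus, with core
$\gamma$, every $\phi\in H^1(\widehat Y;\R)$ satisfies $x(\phi|_Y)=x(\phi)+|\phi(\gamma)|$.
\end{theorem}

Let $J\subset V$ have winding number $w\ge 1$, and let $Y=V-\inte N(J)$. The group $H_1(Y)$ has basis $\mu,\ell$,
and $m=w\mu$. For $\theta\in\R$ define $\phi_\theta\in H^1(Y;\R)$ by
$$\phi_\theta(\mu)=1,\qquad \phi_\theta(\ell+\theta m)=0,$$
and put $\nu(\theta)=x(\phi_\theta)$. The function $\nu$ is continuous. If $p$ is prime to $w$, then $J$ is
primitive in $L(p,q)$, and the generator of $H^1(L(p,q)-J)$ restricts to $p\phi_{q/p}$. Note that
\begin{equation}\label{core_values}
p\phi_{q/p}(\ell)=-wq,\qquad p\phi_{q/p}(B')=\pm w .
\end{equation}
The second equation holds because $B'$ is parallel to a curve $p'\ell+q'm$ with $pq'-p'q=\pm1$.

\begin{proposition}\label{solid_torus_proposition}
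Let $J\subset V$ have winding number $w\ge 1$. Let $a$ be prime to $w$, and suppose $w(w-1)|\theta_0-a/w|<1$.
Then either
\begin{enumerate}
\item $\nu(\theta_0)\ge 1$; or
\item $J$ is isotopic into $\partial V$.
\end{enumerate}
\end{proposition}
\begin{proof}
The manifold $Y$ is irreducible with incompressible boundary. If it is $T^2\times I$ or a cable space, then $J$ is a
core or a torus knot, and (2) holds. So assume that Theorem~\ref{BT_theorem} applies. Put
$\rho(\theta)=w(w-1)|\theta-a/w|$. We claim that
\begin{equation}\label{gap}
\nu(\theta)<1 \quad\text{implies}\quad \nu(\theta)\le\rho(\theta).
\end{equation}

To see this, approximate $\theta$ by reduced fractions $q/p$ with $p$ a large prime, so that $\nu(q/p)<1$. Regard $J$ as
a knot in $L(p,q)$. By Theorem~\ref{BT_theorem} and \eqref{core_values},
$$p\,\nu(q/p)=\max(0,2g(J)-1)+w.$$
In particular $2g(J)-1<p$, so $J$ has the least genus in its homology class by Lemma~\ref{floer_lemma}. This class
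also contains the curve $w\ell+am$. The exterior of that curve is Seifert fibered over a disk with cone points of
coprime orders $w$ and $v=|wq-ap|$, and the generator of its first cohomology has norm $\max(0,wv-w-v)$. Therefore
$p\,\nu(q/p)\le\max(w,(w-1)v)$; that is,
$$\nu(q/p)\le\max(w/p,\ \rho(q/p)).$$
Letting $p\to\infty$ proves \eqref{gap}.

Now suppose $\nu(\theta_0)<1$. On the interval between $\theta_0$ and $a/w$ we have $\rho\le\rho(\theta_0)<1$, so
by \eqref{gap} the function $\nu$ takes no value in $(\rho(\theta_0),1)$ there. By continuity $\nu\le\rho$ on the whole
interval. Hence $\nu(a/w)=0$.

So a multiple of $\phi_{a/w}$ is dual to a union of annuli and tori, and one of the annuli has nonzero algebraic
intersection with $\mu$. As $J$ has infinite order in $H_1(V)$, this annulus joins $\partial N(J)$ to $\partial V$.
If it runs once along $J$, it gives the required isotopy. Otherwise, thicken it and add $N(J)$ to get a solid torus $W$.
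The frontier of $W$ is an incompressible annulus in $V$, and so is boundary parallel. It runs at least twice along
$W$, so the parallelism is on the other side. Thus $J$ is a core of $V$, and again (2) holds.
\end{proof}

\subsection{Exponent sequences}

We now read off the position of $q/p$ among the fractions of small denominator from the Alexander polynomial
$\Delta$ of a primitive knot. We write $\deg\Delta$ for the difference between its extreme exponents. This is the first Betti
number of the infinite cyclic cover of the exterior.

\begin{lemma}\label{exponent_lemma}
Let $p\ge 3$, and let $J\subset L(p,q)$ be primitive, with $[J]=\pm w[B]$ and $w\ge 1$. Put $s=\deg\Delta+w-1$, and
suppose $s<p$. Then there are integers $e_0,\dots,e_{w-1}$ such that
\begin{enumerate}
\item $e_{i+1}-e_i\equiv wq \pmod p$ for $0\le i<w-1$;
\item the $e_i$ are distinct modulo $w$; and
\item $\min e_i=0$ and $\max e_i=s$.
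\end{enumerate}
\end{lemma}
\begin{proof}
Let $t$ generate the first homology of the exterior, and put $c=wq$. Isotop $J$ into $V$. By \eqref{core_values},
the classes of $B'$, $B$ and $J$ in $H_1(L(p,q))$ are $t^{\pm w}$, $t^{\pm c}$ and $t^{\pm wc}$. We compute the
Reidemeister torsion of $L(p,q)$ over $\Q[t]/(1+t+\dots+t^{p-1})$ twice, from the Heegaard splitting and from the
exterior of $J$; see \cite{Turaev}. Up to a factor $\pm t^j$, this gives
$$\frac1{(t^w-1)(t^c-1)}=\frac{\Delta(t)}{(t-1)(t^{wc}-1)}.$$
Normalize $\Delta$ to have lowest exponent $0$ and $\Delta(1)=1$. Put $E(t)=\Delta(t)(1+t+\dots+t^{w-1})$.
Then for some integers $j,k$,
$$E(t)\equiv\pm t^j(1+t^c+\dots+t^{(w-1)c})+k(1+t+\dots+t^{p-1}) \pmod{t^p-1}.$$
Setting $t=1$ gives $w=\pm w+kp$. Since $p$ does not divide $2w$, the sign is positive and $k=0$. The polynomial $E$ has
degree $s<p$, so $E=\sum t^{e_i}$ with $e_i\equiv j+ic \pmod p$. This gives (1) and (3). Finally
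$E\equiv 1+t+\dots+t^{w-1} \pmod{t^w-1}$, which gives (2).
\end{proof}

\begin{definition}
We call $e_0,\dots,e_{w-1}$ an {\em exponent sequence}, and the differences $e_{i+1}-e_i$ its {\em steps}. The
steps are smaller than $p$ in absolute value, so they take at most two values, which have opposite signs and differ by $p$.
The sequence is {\em monotone} if all its steps are equal; this includes the case $w\le 2$. It is {\em alternating} if
$w\ge 3$ and consecutive steps always differ. Otherwise it is {\em irregular}.
\end{definition}

\begin{lemma}\label{step_lemma}
Consider an exponent sequence, with notation as above.
\begin{enumerate}
\item If it is monotone, then $w(w-1)|q/p-a/w|<1$ for some $a$ prime to $w$.
\item If it is not monotone, then $2s\ge p+w-3\ge p$.
\item If it is alternating, then $w$ is even, and $2(w-1)|q/p-a/2|<1$ for some odd $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
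We may assume $w\ge 2$. Let $c$ be the first step, and write $wq=bp+c$. Then $|q/p-b/w|=|c|/pw$.

(1) Here $(w-1)|c|=s<p$. The $e_i$ are distinct modulo $w$, so $c$ is prime to $w$, and hence so is $b$. Take $a=b$.

(2) Here $w\ge 3$. Let the two steps be $k$ and $k-p$, where $0<k<p$. A term followed by the step $k$ lies in $[0,s-k]$, and a
term followed by the step $k-p$ lies in $[p-k,s]$. Both intervals are nonempty, and the terms are distinct. So
$w-1\le(s-k+1)+(s-p+k+1)$.

(3) Let $c'$ be the second step, and put $d=c+c'$. The $e_i$ take at most two values modulo $\gcd(d,w)$, so
$\gcd(d,w)\le 2$. If $w$ is even then $p$ is odd, and so is $d$. Hence $d$ is a unit modulo $w$.

Modulo $w$, the numbers $(e_i-e_0)/d$ with $i$ even are $0,1,\dots,\lceil w/2\rceil-1$. Those with $i$ odd form a run of
consecutive residues starting at $c/d$. Therefore $c\equiv\lceil w/2\rceil d \pmod w$. If $w$ were odd we would get
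$c\equiv c'$, and $w$ would divide $p$. So $w$ is even and $c\equiv w/2$. It follows that $b\equiv w/2 \pmod w$, and
$b/w=a/2$ with $a$ odd.

It remains to show that $2(w-1)|c|<pw$. This is clear if $|c|<p/2$. Otherwise $d$ has the same sign as $c$, and the inequality
follows from
$$p>|e_{w-1}-e_0|=(w/2-1)(2|c|-p)+|c|=(w-1)|c|-pw/2+p.\qedhere$$
\end{proof}

The last lemma is needed only for actions with no axis. Put
$$\sigma=p-s+w=p+1-\deg\Delta,$$
and observe that $\sigma$ does not depend on $w$.

\begin{lemma}\label{irregular_lemma}
Suppose an exponent sequence is irregular, and that $2w<p$ and $2\sigma\ge p+7$. Then there is an integer $u\ge 3$ with
$uwq\equiv\pm1 \pmod p$ and
$$\sigma\le\frac p2+2+\frac{(p-2)-(u-1)(p-2w)}{2u}.$$
\end{lemma}
\begin{proof}
The points $e_i$ divide the circle $\R/p\Z$ into $w\ge 4$ arcs. One of them is $[s,p]$, of length $M=\sigma-w$. By
hypothesis
\begin{equation}\label{short_circle}
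p\le 2M+2w-7 .
\end{equation}
Let $d$ be the least length of an arc. The points form an arithmetic progression on the circle, so the three distance
theorem \cite{Sos} applies. It gives an integer $u$, with $1\le u<w$, such that each of the $w-u$ pairs
$e_i,e_{i+u}$ bounds an arc of length $d$, and the lengths of the other $u$ arcs differ from one another by at most $d$.

If $M=d$ then $p\ge wM$, and \eqref{short_circle} gives $(w-2)(M-2)<0$. Then $M=1$ and $p<2w$, contrary to hypothesis. So
$M>d$, and $[s,p]$ is one of the other $u$ arcs. Hence the integer $e_{i+u}-e_i=\pm d$ does not depend on $i$, and the
steps repeat with period $u$. Since the sequence is irregular, $u\ge 3$.

Besides $[s,p]$ there are thus at least two arcs of length at least $\max(d,M-d)\ge M/2$. So $p\ge 2M+(w-3)d$, and
\eqref{short_circle} forces $d=1$. This says that $uwq\equiv\pm1$. Adding up all the lengths now gives
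$$p\ge(w-u)+M+(u-1)(M-1)=w+1+u(M-2).$$
So $\sigma\le w+2+(p-w-1)/u$, which is the stated inequality rearranged.
\end{proof}

\section{General symmetries}\label{general_section}

We return to Notation~\ref{main_notation}, and treat in turn the cases of two axes, one axis, and no axis.

\begin{proposition}\label{two_axes}
Suppose there are two axes. Then either
\begin{enumerate}
\item $n\le 4g+2$; or
\item $K$ is a torus knot.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F$ be as in Theorem~\ref{edmonds_theorem}, and put $\lambda_i=|F\cap A_i|$. Then $\lambda_1$ is a positive
multiple of $r_2$, and $\lambda_2$ is a positive multiple of $r_1$. Since $\chi(F/C_1C_2)\le 1$, the
Riemann--Hurwitz formula gives
\begin{align*}
2g-1&\ge -r_1r_2+(r_1-1)\lambda_1+(r_2-1)\lambda_2\\
&\ge\lambda_1+\lambda_2+(r_1-2)(r_2-2)-4 .
\end{align*}
So $\lambda_1+\lambda_2\le 2g+3$.

The punctured surface $F$ is dual to the class on the exterior of $K\cup A_1\cup A_2$ which is $1$ on the meridian of $K$
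and $0$ on the meridians of the axes. This class has norm at most $2g-1+\lambda_1+\lambda_2\le 4g+2$. It is invariant
under $C$, which acts freely on the link exterior, with quotient the exterior of $\Kb$ in $T^2\times I$. So it is the
pullback of a rational class $\phi$ with $\phi(\mu)=1$ and $x(\phi)\le(4g+2)/n$.

The knot $\Kb$ is homologically nontrivial in $T^2\times I$, because $K$ links the axes. If $n>4g+2$, it is isotopic into a
level torus by Proposition~\ref{product_proposition}. Lifting the isotopy shows that $K$ is a torus knot.
\end{proof}

\begin{proposition}\label{one_axis}
Suppose there is exactly one axis. Then either
\begin{enumerate}
\item $n\le 4g+4$; or
\item $K$ is a torus knot.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose $n=rp\ge 4g+5$. Write $L=L(p,q)$, where $B'$ is the image of the axis and $\Kb\subset V$ has winding number $w$. With
the notation of \eqref{RH}, put $N=2g_1-1+\lambda$, so that
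\begin{equation}\label{RH2}
2g-1=(r-1)N+(2g_1-1).
\end{equation}
Since $g\ge 1$ we have $N\ge 1$. Moreover
$$rp\ge 2(2g-1)+7\ge 2(r-1)N+5>rN .$$
Hence $N<p$. Also $rp\ge 2r+3$, so $p\ge 3$.

The link $(K\cup A_1)/C_1$ lies in the $3$-sphere $S^3/C_1$, and its exterior is a $p$-fold cover of $V-\inte N(\Kb)$. The surface
$F/C_1$, punctured by the axis, has Euler characteristic $-N$ and is dual to the pullback of $\phi_{q/p}$. Therefore
$$\nu(q/p)\le N/p<1 .$$
The knots $\Kb\subset L$ and $K/C_1\subset S^3/C_1$ have the same infinite cyclic cover, so the Alexander polynomial of $\Kb$ has
degree at most $2g_1$. Thus
\begin{equation}\label{span_bound}
s\le 2g_1-1+w\le N<p,
\end{equation}
and Lemma~\ref{exponent_lemma} provides an exponent sequence for $\Kb$.

If it is not monotone, then $2s\ge p+w-3\ge p$ by Lemma~\ref{step_lemma}~(2). From \eqref{RH2} and \eqref{span_bound} we get
$$2g-1\ge(r-2)s+(2s-w)\ge(r-2)p/2+p-3=n/2-3 .$$
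This says that $n\le 4g+4$, contrary to assumption.

So the sequence is monotone. By Lemma~\ref{step_lemma}~(1), we may apply Proposition~\ref{solid_torus_proposition} with
$\theta_0=q/p$. It shows that $\Kb$ is isotopic in $V$ into $\partial V$. Lifting the isotopy shows that $K$ is a torus knot.
\end{proof}

Applying the two propositions to the group generated by a single symmetry, we obtain:

\begin{theorem}\label{axis_theorem}
Let $f$ be a diffeomorphism of $S^3$ of order $n$ which preserves a nontrivial knot $K$ of genus
$g$, together with the orientations of $S^3$ and $K$. Suppose some nontrivial power of $f$ has a
fixed point. Then either
\begin{enumerate}
\item $n\le 4g+4$; or
\item $K$ is a torus knot.
\end{enumerate}
\end{theorem}

When there is no axis, the topological work is done by two known results. Baker \cite[Thm.~1.1]{Baker} proved that a
primitive knot $J\subset L(p,q)$ with $p\ge 4g(J)-1$ has bridge number at most $1$ with respect to the Heegaard torus. Hedden
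\cite[Prop.~3.3]{Hedden} proved that a Floer simple knot with this property is simple.

\begin{proposition}\label{no_axis}
Suppose there is no axis. Then either
\begin{enumerate}
\item $n\le 4g+4$; or
\item $K$ is a torus knot or a cable of a $(2,h)$-torus knot.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose $n=p\ge 4g+5$. The generator of $H^1(L-\Kb)$ pulls back to $p$ times the generator of $H^1(S^3-K)$, under a cover of
degree $p$. So the two generators have the same norm, and $g(\Kb)=g$. By Lemma~\ref{floer_lemma} and the results of Baker and
Hedden, $\Kb$ is a simple knot.

Write $[\Kb]=\pm w[B]=\pm w'[B']$ with $0<w,w'<p/2$; thus $w'\equiv\pm wq \pmod p$. Since $\deg\Delta\le 2g$,
Lemma~\ref{exponent_lemma} applies with either Heegaard solid torus in the role of $V$. We get an exponent sequence with $w$ terms
whose steps are congruent to $\pm w'$, and one with $w'$ terms whose steps are congruent to $\pm w$. They share the number
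$\sigma\ge p+1-2g\ge(p+7)/2$.

Suppose one of them is monotone or alternating. By Lemmas~\ref{step_lemma} and \ref{shape_lemma}, either $\Kb$ lies on the Heegaard
torus, or it is a cable of a curve on this torus which winds twice around one of the solid tori. Lifting to $S^3$ gives (2).

Suppose both are irregular. Lemma~\ref{irregular_lemma} gives integers $u,u'\ge 3$ with $uw'\equiv\pm1$ and $u'w\equiv\pm1 \pmod p$.
If $u=u'$ then $w=w'$. The first sequence then has a step equal to $\pm w$, which is impossible because its terms are distinct
modulo $w$. So by symmetry we may assume $u>u'$. The integer $u'(p-2w)$ is at least $3$ and is congruent to $\pm2$ modulo $p$. Hence
$$(u-1)(p-2w)\ge u'(p-2w)\ge p-2 .$$
Now Lemma~\ref{irregular_lemma} gives $\sigma\le p/2+2$, a contradiction.
\end{proof}

\begin{theorem}\label{symmetry_theorem}
Let $G$ be a group of symmetries of a nontrivial knot $K$ of genus $g$. Then either
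\begin{enumerate}
\item $|G|\le 8g+8$; or
\item $K$ is a torus knot; or
\item $K$ is a cable of a $(2,h)$-torus knot.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $|G|>8g+8$. By Lemma~\ref{amphichiral_lemma}, $G$ preserves the orientation of $S^3$. So $n\ge|G|/2>4g+4$, and the result
follows from Propositions~\ref{two_axes}, \ref{one_axis} and \ref{no_axis}.
\end{proof}

\begin{theorem}\label{hyperbolic_theorem}
The complement of a hyperbolic knot of genus $g$ in $S^3$ has at most $8g+8$ isometries. For every
positive $g\ne 1,2,4$ there is a fibered hyperbolic knot of genus $g$ for which equality holds.
\end{theorem}
\begin{proof}
The isometry group is finite, and it preserves the meridian by Gordon--Luecke \cite{GL}. It therefore extends to a group of
symmetries of the knot, and Theorem~\ref{symmetry_theorem} gives the upper bound.

Conversely, a nontrivial periodic diffeomorphism of a finite volume hyperbolic $3$-manifold is not homotopic to the identity. So by
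Mostow--Prasad rigidity, every group of symmetries of a hyperbolic knot injects into the isometry group. Hence the knots of
Proposition~\ref{example_proposition} attain the bound.
\end{proof}

\end{document}
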